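\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{Hidden Markov Processes and Finitely Correlated States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Birch showed in 1962 that the conditional entropies of a hidden Markov process with strictly positive transitions converge exponentially fast to its entropy rate. We prove this for every hidden Markov process with finitely many states and letters. More generally, conditional mutual information decays exponentially in any sequence of letters emitted by a finite quantum memory. When the emitted systems are quantum, we prove that it always decays at least as fast as $(\log n)^2/n$. Finally, we compute it exactly for a one-parameter family of separable states. At the endpoint it is of order $n^{-2}$, which disproves a conjecture of Chen, Kato and Brand\~ao.
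\end{abstract}

\maketitle

\section{General Introduction}

A simple way to produce a correlated sequence of systems is to let a finite memory emit them one at a time. If everything is classical, the result is a {\it hidden Markov process}. If the memory and the emitted systems are quantum, it is a {\it finitely correlated state} \cite{FNW}, also called a locally purified {\it matrix product density operator}. Such a sequence is rarely a Markov chain of any finite order. Its failure to be one of order $n$ is measured by the {\it conditional mutual information} $I(A:C|B)$ of three consecutive blocks, where $B$ has length $n$.

For a stationary process $(X_k)$, this quantity controls the speed at which $h_n=H(X_{n+1}|X_1,\dots,X_n)$ decreases to the entropy rate $h$. There is no general closed formula for $h$, and the study of these approximations, begun by Birch \cite{Bi}, leads to the following question.

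\begin{prob}\label{problem}
Does $h_n-h$ decay exponentially for every stationary hidden Markov process with finitely many states and letters?
\end{prob}

The answer is known to be yes for strictly positive transition matrices \cite{Bi}, for unifilar models \cite{TC}, and for models with path-mergeable states \cite{Tr}. For the outcomes of measuring every site of a finitely correlated state, exponential decay of $I(A:C|B)$ is known under a purity condition \cite{AAPK} and under the sufficient conditions of \cite{CKB}. These arguments show that a long record makes the initial state of the memory irrelevant to its final state. That is false in general \cite{Ka}, and as far as we know Problem~\ref{problem} has remained open.

For quantum outputs, small conditional mutual information implies closeness to the Gibbs state of a local Hamiltonian \cite{KB}. With this in view, Chen, Kato and Brand\~ao \cite{CKB} conjectured a data processing inequality whose purpose is to give the following statement.

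\begin{conj}\label{conjecture}
If the channel generating a finitely correlated state has trivial correctable algebra, then $I(A:C|B)$ decays exponentially in the length of $B$.
\end{conj}

They proved this for bistochastic channels. Exponential decay is also known when the Choi matrix of the channel has full rank \cite{CKB,HGNW} and for purely generated states \cite{SK}. We know of no earlier rate that applies to every channel.

We answer Problem~\ref{problem} affirmatively, with no hypothesis on the model and even when the memory is quantum. Our accompanying structure theorem for irreducible models (Theorem~\ref{structure}) follows the work of Kennedy, Manor and Paulsen \cite{KMP} on PPT maps. They locate an idempotent in the minimal ideal of the closed semigroup generated by a channel, identify its range by means of the Choi--Effros product, and show that the iterates approach that ideal. We do the same for the noncommutative semigroup generated by the maps attached to the individual letters. For quantum outputs we show, by other arguments, that Conjecture~\ref{conjecture} is false but that polynomial decay always holds.

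Section 2 contains the definitions and an entropy estimate. The semigroup argument and the solution of Problem~\ref{problem} are in Section 3. The polynomial bound is proved in Section 4. In Section 5 we express the entropies of a family of states through the spectrum of the path graph, and obtain the counterexample.

\section{Basics}

A {\it channel} is a completely positive (CP) trace-preserving map. We write $H$ for entropy, $H(\rho\|\omega)$ for relative entropy, and use natural logarithms. Recall that
\[ I(A:C|B)=H(AB)+H(BC)-H(B)-H(ABC) \]
lies between $0$ and $2\log\dim A$, and does not increase when a channel is applied to $A$ or to $C$.

A {\it generator} is a channel $\Lambda:M_D\to M_d\otimes M_D$. The first factor of its output is emitted, and the second is the new memory. Its {\it correctable algebra} is the commutant of the matrices $V_i^*V_j$, where the $V_i$ are its Kraus operators. Let $\Lambda_m:M_D\to M_d^{\otimes m}$ be the channel that runs $m$ steps and then discards the memory.

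Let $R$ be a reference system of dimension $D$, and let $\xi$ be a joint state of $R$ and the memory. In the state
\begin{equation}\label{rho}
\rho=(\id\otimes\Lambda_{n+m})(\xi),
\end{equation}
let $B$ denote the first $n$ sites and $C$ the remaining $m$. We set
\[ \delta_n=\sup_{\xi,\,m} I(R:C|B)_\rho. \]
A block $A$ emitted before $B$ can be obtained by applying a channel to a system $R$ that purifies the memory at the start of $B$. Hence $I(A:C|B)\le\delta_n$ for any three consecutive blocks with $|B|=n$, whatever the initial state.

An {\it instrument} is a generator of the form $\Lambda(X)=\sum_x E_{xx}\otimes\phi_x(X)$. Thus the $\phi_x$ are CP maps on $M_D$ whose sum is a channel. For a word $w=x_1\cdots x_n$ we put $\phi_w=\phi_{x_n}\cdots\phi_{x_1}$, and the empty word gives the identity. The instrument is {\it irreducible} if for all non-zero $X,Y\ge0$ there is a word $w$ with $\Tr(Y\phi_w(X))>0$.

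Applying a fixed measurement with finitely many outcomes to each emitted site turns any generator into an instrument. A hidden Markov model that moves from $i$ to $j$ and emits $x$ with probability $T^x_{ij}$ is the instrument
\[ \phi_x(X)=\sum_{i,j}X_{ii}T^x_{ij}E_{jj}, \]
which is irreducible when the hidden chain is.

The {\it error} of a channel $\cl R$ from $B$ to $RB$ on a state $\rho$ of $RBC$ is the number $\frac12\|\rho-(\cl R\otimes\id)(\rho_{BC})\|_1$. By the theorem of Fawzi and Renner \cite{FR} and the Fuchs--van de Graaf inequality, some channel has error at most $I(R:C|B)^{1/2}$. We need a converse that does not involve the size of $C$. The integral estimate in its proof is taken from \cite{BLT}.

\begin{lemma}\label{converse}
Let $\rho$ be as in \eqref{rho} and let $0<\epsilon\le1$. If some channel from $B$ to $RB$ has error at most $\epsilon$, then
\[ I(R:C|B)_\rho\le K_D\,\epsilon\log(2/\epsilon), \]
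where $K_D$ depends only on $D$.
\end{lemma}

\begin{proof}
Since the left side is at most $2\log D$, we may assume that $\epsilon\le\frac12$. Write $E=RB$ and let $\sigma$ be the recovered state. Data processing gives $I(E:C)_\sigma\le I(B:C)_\rho$, so
\[ I(R:C|B)_\rho\le I(E:C)_\rho-I(E:C)_\sigma. \]

Let $\zeta$ be the state of $E$ and the memory after $n$ steps. Averaging over the Weyl unitaries writes $\zeta_E\otimes 1/D$ as the mean of $D^2$ states, one of which is $\zeta$. It follows that $\rho\le D^2\rho_E\otimes\theta$, where $\theta=\Lambda_m(1/D)$. The product state
\[ \omega=\big((1-\epsilon)\sigma_E+\epsilon\rho_E\big)\otimes\big((1-\epsilon)\sigma_C+\epsilon\theta\big) \]
therefore satisfies $\rho\le(D/\epsilon)^2\omega$ and $\omega\ge(1-\epsilon)^2\sigma_E\otimes\sigma_C$. We have $I(E:C)_\rho\le H(\rho\|\omega)$ because $\omega$ is a product, and $H(\sigma\|\omega)\le I(E:C)_\sigma+4\epsilon$ because the logarithm is operator monotone.

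Frenkel's formula \cite{Fr}, in the form given in \cite{HT}, states that
\[ H(\rho\|\omega)=\int_1^\infty\Big(\frac{\Tr(\rho-s\omega)_+}{s}+\frac{\Tr(\omega-s\rho)_+}{s^2}\Big)\,ds. \]
Compare this with the same formula for $\sigma$. The first numerator vanishes for $s\ge(D/\epsilon)^2$ and exceeds its counterpart by at most $\epsilon$. The second exceeds its counterpart by at most $\min\{1,s\epsilon\}$. Hence
\[ H(\rho\|\omega)-H(\sigma\|\omega)\le2\epsilon\log(D/\epsilon)+\epsilon\log(1/\epsilon)+\epsilon, \]
and the lemma follows.
\end{proof}

\section{The Exponential Result}

In this section we fix an instrument. The letters $K<\infty$ and $\lambda\in(0,1)$ denote constants that depend only on the instrument and may change from line to line. We give $M_D$ the Hilbert--Schmidt norm, and norms and singular values $s_1\ge s_2\ge\cdots$ of maps refer to it.

Let $\cl S$ be the closure of $\{c\phi_w: c\ge0,\ w\text{ a word}\}$. This is a semigroup of CP maps. The function $p(\alpha)=\Tr\alpha(1)/D$ is comparable to the norm on CP maps, so $\cl S_1=\{\alpha\in\cl S:p(\alpha)=1\}$ is compact. Note that $p(\phi_w)$ is the probability that the output begins with $w$ when the memory starts in the state $1/D$. By a {\it left ideal} we always mean a closed set $\cl J\subseteq\cl S$ that contains a non-zero map and satisfies $\cl S\cl J\subseteq\cl J$.

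Borrowing a term from Maassen and K\"ummerer \cite{MK}, we call a CP map $\alpha$ {\it dark} if $\Tr\circ\,\phi_v\alpha$ is a scalar multiple of $\Tr\circ\,\alpha$ for every word $v$. This says that the letters emitted after $\alpha$ give no further information about its input. By continuity, $\phi_v$ may then be replaced by any $\gamma\in\cl S$. Consequently $\gamma\alpha$ is dark for $\gamma\in\cl S$, and clearly so is $\alpha\beta$ for any CP map $\beta$.

\begin{lemma}\label{dark}
Every left ideal $\cl J$ contains a non-zero dark map.
\end{lemma}

\begin{proof}
Choose $\alpha\in\cl J\cap\cl S_1$ for which $\|\alpha^*(1)\|$ is largest. For each $m$, the identity
\[ \alpha^*(1)=\sum_{|v|=m}(\phi_v\alpha)^*(1) \]
writes $\alpha^*(1)$ as a convex combination, with weights $p(\phi_v\alpha)$, of matrices $\beta^*(1)$ with $\beta\in\cl J\cap\cl S_1$. The norm is strictly convex, so $(\phi_v\alpha)^*(1)=p(\phi_v\alpha)\alpha^*(1)$ for every $v$.
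\end{proof}

We next show that a random composition comes close to any set that meets all left ideals.

\begin{lemma}\label{stop}
Let $U$ be a relatively open subset of $\cl S_1$ that meets every left ideal. Let $\Omega$ be the set of words $w$ such that $\phi_w\neq0$ and $\phi_w/p(\phi_w)\in U$, while no proper prefix of $w$ has this property. Then $\sum_{w\in\Omega}p(\phi_w)=1$, and $\sum_{w\in\Omega}\phi_w$ is a channel.
\end{lemma}

\begin{proof}
For $\alpha\in\cl S_1$, the closure of the set of maps $c\phi_v\alpha$ is a left ideal. So there is a word $v$ with $p(\phi_v\alpha)>0$ and $\phi_v\alpha/p(\phi_v\alpha)\in U$. The same word works near $\alpha$. By compactness, there are $N\ge1$ and $c>0$ such that we can always arrange $|v|\le N$ and $p(\phi_v\alpha)\ge c$.

If $\alpha=\phi_w/p(\phi_w)$, then $p(\phi_v\alpha)$ is the conditional probability that $w$ is followed by $v$. Hence the first $kN$ letters have no prefix in $\Omega$ with probability at most $(1-c)^k$. This proves the first claim. Since no word of $\Omega$ is a prefix of another, $\sum_{w\in\Omega}\phi_w^*(1)\le1$. Both sides have trace $D$, so they are equal.
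\end{proof}

\begin{prop}\label{decay}
Let $q:\cl S\to[0,\infty)$ be continuous, with $q(c\alpha)=cq(\alpha)$ for $c\ge0$ and $q(\alpha\beta)\le q(\alpha)q(\beta)$. If $q$ vanishes at some non-zero element of every left ideal, then
\[ \sum_{|w|=n}q(\phi_w)\le K\lambda^n, \]
with constants that also depend on $q$.
\end{prop}

\begin{proof}
Call the sum $f(n)$. If $L$ is the maximum of $q$ on $\cl S_1$, then $q\le Lp$ and $f\le L$. Apply Lemma~\ref{stop} to $U=\{\alpha\in\cl S_1:q(\alpha)<\epsilon\}$. The words of length $n$ with a prefix in $\Omega$ contribute at most
\[ \sum_{w\in\Omega,\ |w|\le n}q(\phi_w)f(n-|w|)\le L\epsilon. \]
The others contribute at most $L$ times their total probability, which tends to zero. Thus $f(n)\to0$. Since $f(n+m)\le f(n)f(m)$, the convergence is exponential.
\end{proof}

We now describe the limiting maps of an irreducible instrument, and we assume irreducibility up to the end of Corollary~\ref{eb}. It implies that for any non-zero $\alpha,\beta\in\cl S$ there is a word $w$ with $\alpha\phi_w\beta\ne0$.

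Let $r$ be the least rank, as a linear map, of a non-zero element of $\cl S$, and let $\cl M$ be the set of elements of rank $r$. By the preceding observation, $\cl M$ meets every left ideal. The set $\cl M\cap\cl S_1$ is compact, so there is $\kappa$ with $s_1\le\kappa s_r$ on $\cl M\cup\{0\}$. If $\alpha\in\cl M$ has range $W$ and $\gamma\in\cl S$, then
\[ s_1(\gamma|_W)s_r(\alpha)\le s_1(\gamma\alpha)\le\kappa s_r(\gamma\alpha)\le\kappa s_r(\gamma|_W)s_1(\alpha). \]
Therefore
\begin{equation}\label{distortion}
s_1(\gamma|_W)\le\kappa^2s_r(\gamma|_W).
\end{equation}

\begin{lemma}\label{idempotent}
Let $\alpha\in\cl M$ and $\gamma\in\cl S$ satisfy $\gamma\alpha\ne0$. Then there is $\gamma'\in\cl S$ such that $\gamma'\gamma$ is an idempotent with the same range as $\alpha$.
\end{lemma}

\begin{proof}
Let $W=\ran\alpha$ and choose $w$ with $\alpha\phi_w\gamma\alpha\ne0$. This map has rank $r$, so $\beta=c\,\alpha\phi_w\gamma$ has range $W$ and maps $W$ onto itself. Choose $c>0$ so that $|\det\beta|_W|=1$. By \eqref{distortion} the powers of $\beta|_W$ are bounded, and hence so are those of $\beta$.

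Thus $\beta$ is contractive in a suitable norm, and by \cite[Lemma~3.3]{KMP} some sequence of powers $\beta^{k_j}$ converges to an idempotent $\psi$. Its range is contained in $W$, and equals $W$ because $|\det\psi|_W|=1$. Passing to a subsequence, we may assume that $\beta^{k_j-1}\to\beta'\in\cl S$. Then $\psi=\beta'\beta$, and we take $\gamma'=c\,\beta'\alpha\phi_w$.
\end{proof}

The idempotents just found need not preserve the trace, but Lemma~\ref{stop} lets us replace them by channels. If $\pi$ is an idempotent channel, then by Choi and Effros \cite{CE} the operator system $\ran\pi^*$ is a C*-algebra under the product $\pi^*(ab)$. We call it the {\it algebra of} $\pi$.

\begin{prop}\label{algebra}
There is an $r$-dimensional C*-algebra $\mathfrak A$ such that the range of each element of $\cl M$ is the range of a dark idempotent channel with algebra isomorphic to $\mathfrak A$.
\end{prop}

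\begin{proof}
Let $W$ be such a range. Lemma~\ref{idempotent} with $\gamma=\id$ gives an idempotent $\psi\in\cl M$ with range $W$. The left ideal $\{\beta\in\cl S:\beta\psi=\beta\}$ contains a non-zero dark map $\beta$. By Lemma~\ref{idempotent} again, $\psi=\gamma'\beta\psi=\gamma'\beta$ for some $\gamma'\in\cl S$. So $\psi$ is dark, and therefore so is every CP map with range in $W$.

Consider the compact set
\[ \cl T=\{\beta\in\cl S_1:\psi\beta=\beta\text{ and }\beta\psi=c\psi\text{ for some }c\ge0\}. \]
Any left ideal contains a non-zero map of the form $\beta=\psi\phi_w\alpha$. If $\beta\psi=0$, then a multiple of $\beta$ lies in $\cl T$. If not, then some $\gamma'\beta$ is an idempotent with range $W$, and a multiple of that lies in $\cl T$. So $\cl T$ meets every left ideal.

Lemma~\ref{stop}, applied to the $\epsilon$-neighbourhood of $\cl T$, now gives a channel within $\epsilon$ of the convex hull of $\cl T$. Letting $\epsilon\to0$, we find a channel $\pi$ in this hull. It satisfies $\psi\pi=\pi$ and $\pi\psi=c\psi$, and taking traces shows that $c=1$. Thus $\pi$ is an idempotent with range $W$.

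Let $\psi'$ and $\pi'$ be obtained in the same way from another range $W'$. Choose $\gamma=c\,\psi'\phi_w$ with $\gamma\psi\ne0$. Then $\gamma$ maps $W$ bijectively onto $W'$. Since $\psi$ is dark, we may choose $c$ so that $\gamma$ preserves the trace on $W$. By Lemma~\ref{idempotent}, the inverse of $\gamma|_W$ is the restriction of some $\gamma'\in\cl S$. So $\gamma\pi$ and $\gamma'\pi'$ are channels, and their two products are $\pi$ and $\pi'$. Their adjoints restrict to mutually inverse unital CP maps between the algebras of $\pi$ and $\pi'$, and such maps are $*$-isomorphisms.
\end{proof}

\begin{thm}\label{structure}
For an irreducible instrument, there are dark idempotent channels $\pi_w$, each with algebra $\mathfrak A$, such that
\[ \sum_{|w|=n}\|\phi_w-\pi_w\phi_w\|\le K\lambda^n. \]
\end{thm}

\begin{proof}
The function $q(\alpha)=\|{\wedge^{r+1}\alpha}\|^{1/(r+1)}$ vanishes on $\cl M$, so Proposition~\ref{decay} applies to it. By homogeneity, it suffices to find for each $\alpha\in\cl S_1$ a channel $\pi$ of the required kind with $\|\alpha-\pi\alpha\|\le Kq(\alpha)$.

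Fix $\psi\in\cl M$. By irreducibility, the matrices $\phi_w\psi(1)$ have no common null vector. So there are $\beta_1,\dots,\beta_k\in\cl M$ with $\sum_i\beta_i(1)\ge1$. Given $\alpha\in\cl S_1$, some $i$ satisfies $\Tr\alpha(\beta_i(1))\ge D/k$. By \eqref{distortion}, all $r$ singular values of $\alpha$ on $\ran\beta_i$ are then at least $c$, for a constant $c>0$ independent of $\alpha$.

Let $W$ be the range of $\alpha\beta_i\in\cl M$, and let $X_1,\dots,X_r$ be an orthonormal basis of $\ran\beta_i$. For any unit vector $X\in M_D$,
\[ c^r\dist(\alpha X,W)\le\|\alpha X_1\wedge\cdots\wedge\alpha X_r\wedge\alpha X\|\le q(\alpha)^{r+1}\le Kq(\alpha). \]
Take for $\pi$ the channel with range $W$ given by Proposition~\ref{algebra}. The map $\id-\pi$ vanishes on $W$ and its norm is bounded in terms of $D$, which gives the estimate.
\end{proof}

The algebra $\mathfrak A$ is what the memory retains and the letters never reveal. In particular, it decides whether entanglement with the memory survives. Let EB and PPT denote the cones of entanglement breaking maps and of CP maps that remain CP after composition with the transpose.

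\begin{cor}\label{eb}
If $\mathfrak A$ is abelian, then $\sum_{|w|=n}\dist(\phi_w,\mathrm{EB})\le K\lambda^n$. If not, then $\sum_{|w|=n}\dist(\phi_w,\mathrm{PPT})$ is bounded away from zero.
\end{cor}

\begin{proof}
In the first case each $\pi_w$ factors through an abelian C*-algebra, so $\pi_w\phi_w$ is entanglement breaking. Suppose next that some $\alpha\in\cl S_1$ is PPT. Take $\psi$ and $\pi$ as in Proposition~\ref{algebra}, and $\gamma=\alpha\phi_w$ with $\gamma\psi\ne0$. Lemma~\ref{idempotent} gives $\pi=\gamma'\gamma\pi$, so $\pi^*$ is an idempotent unital PPT map. The algebra of such a map is abelian \cite[Lemma~3.1]{KMP}. Hence, in the second case, the compact set $\cl S_1$ is at a positive distance from PPT, and the claim follows by homogeneity.
\end{proof}

We come to the main result. It concerns only the emitted letters, and for this reason irreducibility can be dropped.

\begin{thm}\label{main}
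Every instrument satisfies $\delta_n\le K\lambda^n$.
\end{thm}

\begin{proof}
Let $\cl N=\{X:\Tr\phi_v(X)=0\text{ for every word }v\}$, and let $Q$ be the orthogonal projection of $M_D$ onto $\cl N^\perp$. Then $\Tr\circ\,Q=\Tr$ and $\Lambda_mQ=\Lambda_m$ for all $m$. We claim that there are dark channels $\pi_w$ with
\begin{equation}\label{claim}
\sum_{|w|=n}\|Q(\phi_w-\pi_w\phi_w)\|\le K\lambda^n.
\end{equation}

For irreducible instruments this is contained in Theorem~\ref{structure}. In general we work modulo $\cl N$, where dark maps have rank at most one. Indeed, if $\alpha$ is dark and $\Tr\alpha(X)=0$, then $\alpha(X)\in\cl N$. Thus $q(\alpha)=\|{\wedge^2(Q\alpha)}\|^{1/2}$ vanishes on dark maps. It is submultiplicative, because $\cl N$ is invariant under $\cl S$ and so $Q\alpha\beta=Q\alpha Q\beta$. By Lemma~\ref{dark}, Proposition~\ref{decay} applies to $q$.

For $\alpha\in\cl S_1$, the idempotent channel $\pi(X)=\Tr(X)\alpha(1)/D$ is dark, and
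\[ D\,Q(\alpha-\pi\alpha)(X)=\Tr(Q\alpha(1))\,Q\alpha(X)-\Tr(Q\alpha(X))\,Q\alpha(1). \]
The right side is the image of $Q\alpha(X)\wedge Q\alpha(1)$ under a fixed linear map. So $\|Q(\alpha-\pi\alpha)\|\le Kq(\alpha)^2$. Since $q$ is bounded on $\cl S_1$, this proves \eqref{claim}.

Now let $\rho$ be as in \eqref{rho}, and let $\sigma$ be the state that results if $\pi_w$ is applied to the memory once the first $n$ letters $w$ have been emitted. Since $\Lambda_m$ is a channel and $R$ has dimension $D$,
\[ \|\rho-\sigma\|_1=\sum_{|w|=n}\big\|\big(\id\otimes\Lambda_mQ(\phi_w-\pi_w\phi_w)\big)(\xi)\big\|_1\le K\lambda^n, \]
uniformly in $m$ and $\xi$. Darkness means that $\Tr\circ\,\phi_v\pi_w=p_w(v)\Tr$ for some numbers $p_w(v)$. Hence
\[ \sigma=\sum_{|w|=n,\ |v|=m}p_w(v)\,\xi_w\otimes E_{ww}\otimes E_{vv},\qquad \xi_w=(\id\otimes\Tr\circ\,\phi_w)(\xi). \]
The channel that reads $w$ in $B$ and prepares $\xi_w/\Tr\xi_w$ in $R$ (any state if $\xi_w=0$) has error zero on $\sigma$. Its error on $\rho$ is therefore at most $\|\rho-\sigma\|_1$, and Lemma~\ref{converse} completes the proof.
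\end{proof}

\begin{cor}
For every stationary hidden Markov process with finitely many states and letters, $0\le h_n-h\le K\lambda^n$. The same holds for every stationary process emitted by an instrument.
\end{cor}

\begin{proof}
By stationarity, $h_n-h_{n+k}=I(A:C|B)$ for consecutive blocks of lengths $k$, $n$ and $1$. Letting $k\to\infty$ gives $0\le h_n-h\le\delta_n$.
\end{proof}

\begin{remark}
Idempotents of least rank are a standard tool for matrix semigroups \cite{RR}. For hidden Markov models, $r=1$ is the condition of Kochman and Reeds \cite{KR}, which characterizes unique ergodicity of the filter \cite{CvH}. The use of a submultiplicative sum of exterior powers to obtain a rate is taken from Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP}, and it is also the basis of \cite{AAPK}. When every $\phi_x$ has a single Kraus operator, Theorem~\ref{structure} corresponds to the exponential approach to dark subspaces proved in \cite{BPS}. What we add is the treatment of arbitrary CP maps, and the observation that modulo $\cl N$ a rank one condition holds automatically.
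\end{remark}

\section{The Polynomial Result}

When the outputs are quantum we can no longer condition on them. It is still true that a bounded number of sites determines the whole future linearly, a fact familiar from tomography \cite{BGCP}. We use it to transfer recovery channels from short blocks to long ones.

\begin{lemma}\label{transfer}
For every generator there are $\ell\ge1$ and $L<\infty$ with the following property. For any $\xi$ and $n$, if a channel from $B$ to $RB$ has error $\epsilon$ on the state \eqref{rho} with $m=\ell$, then it has error at most $L\epsilon$ for every $m$.
\end{lemma}

\begin{proof}
The subspaces $\ker\Lambda_m$ decrease with $m$, so one of them, say $\ker\Lambda_\ell$, is contained in all the others. Choose a linear map $\Gamma$ with $\Lambda_\ell\Gamma\Lambda_\ell=\Lambda_\ell$. The range of $\Gamma\Lambda_\ell-\id$ lies in $\ker\Lambda_\ell$, so $\Lambda_m=\Lambda_m\Gamma\Lambda_\ell$ for every $m$. Let $L$ be the completely bounded trace norm of $\Gamma$.

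Let $\zeta$ be the state of $R$, $B$ and the memory $M$ after $n$ steps, and put $\Delta=\zeta-(\cl R\otimes\id)(\zeta_{BM})$. The error of $\cl R$ is
\[ \tfrac12\|(\id\otimes\Lambda_m)\Delta\|_1\le\tfrac L2\|(\id\otimes\Lambda_\ell)\Delta\|_1=L\epsilon. \qedhere \]
\end{proof}

\begin{thm}\label{poly}
For every generator there is $K$ such that $\delta_n\le K(\log n)^2/n$ for all $n\ge2$.
\end{thm}

\begin{proof}
Fix $\xi$. None of the constants below depends on it. Let $J_n$ be the mutual information between $R$ and the first $n$ sites, and put $a_n=\lim_kJ_k-J_n$. In the state \eqref{rho} we have $I(R:C|B)=J_{n+m}-J_n$. This equals $a_n-a_{n+\ell}$ when $m=\ell$, and its supremum over $m$ is $a_n$. The sequence $(a_n)$ is non-increasing and bounded by $2\log D$.

If $n\ge\ell$, then by telescoping there is $k\in[n,2n]$ with $a_k-a_{k+\ell}\le2\ell a_n/n$. Take $B$ of length $k$. By the Fawzi--Renner theorem and Lemma~\ref{transfer}, some channel has error at most
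\[ \epsilon=\max\big\{1/n,\ L(2\ell a_n/n)^{1/2}\big\} \]
for every $m$. There is $n_0\ge\max\{2,\ell\}$ such that $\epsilon\le1$ for $n\ge n_0$. For such $n$, Lemma~\ref{converse} gives
\[ a_{2n}\le a_k\le K\big(1/n+(a_n/n)^{1/2}\big)\log(2n). \]
Setting $y_n=na_n/(\log n)^2$, we obtain $y_{2n}\le2K(1+y_n^{1/2})$. So $y_n$ is bounded along the sequence $2^jn_0$, and the theorem follows because $(a_n)$ is non-increasing.
\end{proof}

\section{Random Access Code States}

We now show that the rate in Theorem~\ref{poly} cannot be improved beyond a power of $n$, even if the memory is a single classical bit. Let $\mathsf X$ and $\mathsf Z$ be the Pauli matrices. For $0\le t\le\frac12$ and $a,b\in\{\pm1\}$, set
\[ \tau_{a,b}=\tfrac12\big(1+\sqrt t\,(a\mathsf X+b\mathsf Z)\big). \]
At $t=\frac12$ these are the four pure states of the random access code that stores two bits in one qubit \cite{ANTV}. Indexing a basis of the memory by $\pm1$, define
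\[ \Lambda^{(t)}(X)=\frac12\sum_{a,b}X_{aa}\,\tau_{a,b}\otimes E_{bb}. \]
This generator is entanglement breaking. Started from $1/2$, it emits a stationary separable state whose restriction to $n$ consecutive sites is
\[ \rho_n=\bb E\,\big[\tau_{a_0,a_1}\otimes\tau_{a_1,a_2}\otimes\cdots\otimes\tau_{a_{n-1},a_n}\big], \]
where the $a_j$ are independent uniform signs.

The matrix $\rho_n$ turns out to be a free fermion transfer operator of the kind studied by Fendley \cite{Fe}, and the diagonalization below is the standard one for such operators. Put $g(y)=\frac12(1+y)\log(1+y)+\frac12(1-y)\log(1-y)$.

\begin{lemma}\label{spectrum}
For every $n\ge1$,
\[ H(\rho_n)=n\log2-\frac12\sum_{k=1}^n g\Big(2t\cos\frac{k\pi}{n+1}\Big). \]
\end{lemma}

\begin{proof}
Expand the tensor product. A term survives the expectation only if each sign occurs in it twice or not at all. Thus
\[ 2^n\rho_n=\sum_F t^{|F|}\prod_{\{j,j+1\}\in F}u_j,\qquad u_j=\mathsf Z_j\mathsf X_{j+1}, \]
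where $F$ runs over the matchings of the path on $n$ vertices. The $u_j$ are self-adjoint unitaries, $u_i$ and $u_j$ anticommute if $|i-j|=1$ and commute otherwise, and every non-empty product of distinct $u_j$ has trace zero. These properties determine the normalized trace of any polynomial in the $u_j$.

If $\gamma_1,\dots,\gamma_n$ are anticommuting self-adjoint unitary matrices, then the matrices $i\gamma_j\gamma_{j+1}$ have the same properties. Substituting them for the $u_j$ therefore gives a matrix $Y$ with the same eigenvalue distribution as $2^n\rho_n$.

Consider the linear map on the exterior algebra of $\bb C^n$ that sends $e_{j_1}\wedge\cdots\wedge e_{j_k}$ to $\gamma_{j_1}\cdots\gamma_{j_k}$, for distinct indices. It is the antisymmetrized product, so it has the same form in every real orthonormal basis, with correspondingly rotated matrices $\gamma_j'$. It sends $\exp(it\sum_je_j\wedge e_{j+1})$ to $Y$. The skew matrix of $\sum_je_j\wedge e_{j+1}$ is similar to $i$ times the adjacency matrix of the path, which has eigenvalues $\mu_k=2\cos(k\pi/(n+1))$. So in a suitable real orthonormal basis this two-form is $\sum_{k\le n/2}\mu_k\,e'_{2k-1}\wedge e'_{2k}$, and
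\[ Y=\prod_{k\le n/2}\big(1+t\mu_k\,i\gamma'_{2k-1}\gamma'_{2k}\big). \]

Under the normalized trace, the commuting matrices $i\gamma'_{2k-1}\gamma'_{2k}$ are independent uniform signs. Hence the normalized trace of $Y\log Y$, which is $n\log2-H(\rho_n)$, equals $\sum_{k\le n/2}g(t\mu_k)$. Since $g$ is even and $g(0)=0$, this is the stated formula.
\end{proof}

\begin{thm}\label{example}
Let $b_n(t)$ be the limit of $I(A:C|B)$ in the state above, as $|A|,|C|\to\infty$ with $|B|=n$. If $t<\frac12$, then $b_n(t)$ decays exponentially. On the other hand,
\[ b_n(\tfrac12)=\frac12\sum_{l=1}^\infty\frac1{l\,(4l^2(n+1)^2-1)}\sim\frac{\zeta(3)}{8n^2}. \]
\end{thm}

\begin{proof}
Write $g(2t\cos\theta)=\sum_{j\ge0}c_j\cos2j\theta$. For $t<\frac12$ this function is real analytic, so the $c_j$ decay exponentially. For $t=\frac12$, the expansion $\log\cot(\theta/2)=2\sum_{k\text{ odd}}k^{-1}\cos k\theta$ in $L^2(0,\pi)$ gives
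\[ \frac d{d\theta}\,g(\cos\theta)=-\sin\theta\,\log\cot\frac\theta2=-\sum_{j\ge1}\frac{2\sin2j\theta}{4j^2-1}, \]
so that $c_j=1/(j(4j^2-1))$ for $j\ge1$.

In either case, the sum of $\cos(2jk\pi/(n+1))$ over $0\le k\le n$ is $n+1$ if $n+1$ divides $j$, and is zero otherwise. By Lemma~\ref{spectrum}, $H(\rho_n)$ is therefore an affine function of $n$ minus
\[ r_n=\frac{n+1}2\sum_{l\ge1}c_{l(n+1)}. \]
For $|A|=k$ and $|C|=m$ we get $I(A:C|B)=r_n-r_{n+k}-r_{n+m}+r_{n+k+m}$. This tends to $r_n$, and both claims follow.
\end{proof}

\begin{cor}
Conjecture~\ref{conjecture} is false, already for an entanglement breaking generator with $D=d=2$.
\end{cor}

\begin{proof}
At $t=\frac12$ write $\tau_{a,b}=v_{a,b}v_{a,b}^*$. The Kraus operators $V_{a,b}=2^{-1/2}(v_{a,b}\otimes e_b)e_a^*$ satisfy $V_{a,b}^*V_{a',b}=\frac12(v_{a,b}^*v_{a',b})E_{aa'}$, and $|v_{a,b}^*v_{a',b}|^2\ge\frac12$. These products span $M_2$, so the correctable algebra is trivial. By Theorem~\ref{example}, the decay is not exponential.
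\end{proof}

\begin{remark}
The inequality proposed in \cite{CKB} asks for a constant $\eta<1$ such that applying the channel to $C$ multiplies $I(A:C|B)$ by at most $\eta$, in every tripartite state. Iterating it gives $\delta_n\le2\eta^n\log D$, so it too fails for $\Lambda^{(1/2)}$. Our example does not bear on the separate conjecture of \cite{CKB} about generic states.

The slow decay is caused by the noncommutativity of the $\tau_{a,b}$ alone: by Theorem~\ref{main} it becomes exponential if any fixed measurement with finitely many outcomes is made at every site. Theorems~\ref{poly} and~\ref{example} place the best exponent of decay valid for all generators between $1$ and $2$. We have not determined its value.
\end{remark}

\end{document}
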